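\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathcal M}_2}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Components of the moduli space of genus 2 fibrations over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{genus 2 fibrations, moduli spaces, rigid surfaces, Klein quartic}

\maketitle

\section{Introduction}

Let $\fM(\chi,K^2)$ be the locus, in Gieseker's moduli space, of minimal surfaces $X$ of general type with $\chi(\OO_X)=\chi$ and $K_X^2=K^2$ which carry a fibration over $\PP^1$ with fibers of genus $2$. When $K^2>4$ this fibration is unique. We show that the largest possible number of connected components of $\fM(\chi,K^2)$ grows exponentially with $\chi$.

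A surface is called \emph{rigid} if all its small deformations are isomorphic to it. A rigid surface of general type is a connected component of its moduli space.

\bigskip

\noindent{\bf Main Theorem.} {\it
\begin{enumerate}
\item For every $m\ge1$, the space $\fM(8m+1,47m)$ contains at least $4^{m+1}/m$ rigid, simply connected surfaces. Hence it has at least this many connected components.

\item There is an $\varepsilon>0$ such that, for all large $x$, at least $\varepsilon x^2$ pairs $(\chi,K^2)$ with $\chi\le x$ have the following property: $\fM(\chi,K^2)$ contains at least $2^{\chi/5}$ rigid, simply connected surfaces.

\item There is a constant $M$ such that every $\fM(\chi,K^2)$ has at most $M^{\chi}$ connected components.

\item Curves of arbitrarily large geometric genus occur as irreducible components of the spaces $\fM(\chi,K^2)$.
\end{enumerate}}

\bigskip

Since $1\le K^2\le 9\chi$, the pairs in (2) form a positive proportion of all possible invariants. By (3), the exponential order of growth cannot be improved.

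\medskip

The theorem concerns two questions in the paper of Kim, Lee and Oh \cite{KLO}.
\begin{enumerate}
\item When is a space of rational curves on a rationally connected variety irreducible and rationally connected?
\item (Dolgachev) Do the genus $2$, or more generally hyperelliptic, fibrations over $\PP^1$ with given numerical invariants form a connected moduli space?
\end{enumerate}
They answer the first question positively for certain curve classes on blowing-ups of projective spaces, including $\overline M_{0,n}$, as a step toward the second. Parts (1)--(3) above measure how far the second question is from having a positive answer in genus $2$. Part (4) shows that rational connectedness of the components fails as well. We do not treat hyperelliptic fibers of higher genus.

\medskip

Horikawa \cite{Hor} found two deformation types when $K^2=2\chi-6$ is divisible by $8$. The structure of genus $2$ fibrations was developed further by Xiao \cite{X1} and by Catanese and Pignatelli \cite{CP}. Components of their moduli spaces over irrational bases are studied in \cite{CP,Ons,Pig}. If no fibration is required, Catanese \cite{Cat} showed that the number of connected components for simply connected surfaces is unbounded, and Manetti \cite{Man} obtained a lower bound of the form $(K^2)^{c\log K^2}$. Rigid surfaces are surveyed in \cite{BC}, where all the examples of general type are aspherical. Rigid surfaces whose canonical models have nodes, as ours do, were first constructed by Bauer and Pignatelli \cite{BP}.

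\medskip

In section 2 we construct a family of genus $2$ curves over the Klein quartic, with an action of a dihedral group of order $16$. Its normal bundle in $\Mb$ is negative. In section 3 we twist its base changes to obtain fibrations over $\PP^1$. The key point, Theorem \ref{deform}, is that the negativity outweighs the freedom to smooth the twisted fibers. Each twisted fiber involves a choice of sign, and in section 4 these choices give exponentially many rigid surfaces.

The gluing of two elliptic curves along their torsion is classical; see \cite{X1,FK}. The curve in $\Mb$ that we use is a non-split Cartan modular curve on a Humbert surface, and such curves are studied by Frengley \cite{Fre}. The use of the Hodge bundle to prove rigidity of Shimura curves is also familiar; see \cite{VZ}.

\medskip

We work over $\CC$. The symbol $\Mb$ denotes the moduli stack of stable curves, $\EE$ its Hodge bundle, $\lambda=\det\EE$, and $\delta=\delta_0+\delta_1$ its boundary. We use the relations $10\lambda=\delta_0+2\delta_1$ and $K_{\Mb}=13\lambda-2\delta$ \cite{HM}.

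\section{A family over the Klein quartic}

\subsection{Set-up}
Let $V=\ZZ^2$ with the determinant form $\langle\ ,\ \rangle$, and identify $V/7V$ with the field $\FF_{49}$. Fix $\theta\in\FF_{49}$ with $\theta\bar\theta=-1$. Then $\bar\theta\ne\theta$, because $-1$ is not a square in $\FF_7$. Also $\bar\theta\neq-\theta$, because otherwise $\theta^2=1$. Put
\[
\Lambda=\{(x,y)\in V\oplus V : y\equiv\theta x \bmod 7\},\qquad
\big((x,y),(x',y')\big)=\tfrac17\big(\langle x,x'\rangle+\langle y,y'\rangle\big).
\]
This form is integral since $\det\theta=-1$, and unimodular since $\Lambda$ has index $49$. For a primitive $v\in V$, the vectors $v$ and $\theta v$ are independent modulo $7$. Hence
\begin{equation}\label{iso}
\Lambda\cap(\QQ v\oplus\QQ v)=\ZZ v_1\oplus\ZZ v_2,\qquad v_1=(7v,0),\quad v_2=(0,7v).
\end{equation}

A point $\tau$ of the upper half plane gives an elliptic curve $E_\tau=V_{\mathbb R}/V$. It also gives a principally polarized abelian surface $A_\tau=\Lambda_{\mathbb R}/\Lambda$, with two projections $\mathrm{pr}_1,\mathrm{pr}_2:A_\tau\to E_\tau$.

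Let $\tilde G\subset \mathrm{Sp}(\Lambda)$ be the group of the following maps, where $\gamma\in \mathrm{SL}_2(\ZZ)$:
\[
\begin{array}{ll}
(x,y)\mapsto(\gamma x,\gamma y), & \gamma \bmod 7 \mbox{ is $\FF_{49}$-linear},\\
(x,y)\mapsto(\gamma y,-\gamma x), & \gamma \bmod 7 \mbox{ is $\FF_{49}$-antilinear}.
\end{array}
\]
Each is an isomorphism $A_\tau\to A_{\gamma\tau}$. The action of $\tilde G$ on $\Lambda/(7V\oplus7V)\cong\FF_{49}$ has kernel $\Gamma(7)$. It identifies $G=\tilde G/\Gamma(7)$ with the dihedral group of order $16$ consisting of the \emph{rotations} $x\mapsto cx$ and the \emph{reflections} $x\mapsto c\bar x$, where $c\bar c=1$.

The second part of the next lemma is a case of Kani's criterion \cite{Kan}.

\begin{Lemma}\label{abelian}
\begin{enumerate}
\item If $E_\tau$ has no complex multiplication, every polarized isomorphism $A_\tau\to A_{\tau'}$ belongs to $\tilde G$.
\item The polarized surface $A_\tau$ is not a product if $E_\tau$ has no complex multiplication, or if $\tau$ is fixed by some $\gamma$ which is antilinear modulo $7$.
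\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On $\Lambda_\QQ=V\otimes\QQ^2$ the isomorphism has the form $\gamma\otimes k$. Scale $\gamma$ to be a primitive integral matrix, and choose $v$ such that $v$ and $\gamma v$ are primitive. Then \eqref{iso} gives $k\in \mathrm{GL}_2(\ZZ)$. Preservation of the form means $(\det\gamma)\,k^{t}k=1$. So $\det\gamma=1$ and $k$ is a signed permutation matrix. We may therefore write the map as $(\gamma x,\pm\gamma y)$ or $(\gamma y,\mp\gamma x)$. It preserves $\Lambda$ only if $\gamma\theta\gamma^{-1}=\pm\theta$, respectively $\pm\bar\theta$. The trace of $\theta$ is nonzero, so the upper signs hold.

(2) Suppose that $E'$ is a polarized factor of $A_\tau$, and let $h_i=\mathrm{pr}_i|_{E'}$. Then $\deg h_1+\deg h_2=7$, and $h_2\equiv\theta h_1 \bmod 7$ on $H_1(E',\ZZ)$. If one $h_i$ were zero, the degree of the other would be divisible by $49$. So $1\le\deg h_1\le6$. The endomorphism $h_2\hat h_1$ of $E_\tau$ then reduces modulo $7$ to a nonzero multiple of $\theta$. This is impossible in the first case, since $\theta$ is not a scalar. In the second case $\gamma$ lies in the commutative ring $\mathrm{End}(E_\tau)$, but it does not commute with $\theta$.
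\end{proof}

\subsection{A morphism $\mu$}
Let $Y$ be the compactified modular curve of $\Gamma(7)$, that is, the Klein quartic. It has genus $3$ and $24$ cusps, and its Hodge line bundle $L$ has degree $14$. The nontrivial stabilizers of $\mathrm{PSL}_2(\FF_7)$ on $Y$ have orders $2,3,7$. Each involution fixes four points, none of which is a cusp.

The subgroup $G/{\pm1}$ has order $8$ and contains five involutions. By the Hurwitz formula, $Z=Y/G$ is a projective line, and $Y\to Z$ has five branch points, all of index $2$. We call them $p_0,\dots,p_4$, where the points over $p_0$ are fixed by the two rotations of order $4$. Each point over $p_1,\dots,p_4$ is fixed by two reflections $\pm\sigma$.

The Torelli map identifies the stack of genus $2$ curves of compact type with the stack of principally polarized abelian surfaces. Thus the $A_\tau$ define a family of curves over the complement of the cusps in $Y$. It is generically smooth by Lemma \ref{abelian}. The monodromy at the cusps is unipotent, so by \cite{DM} it extends to a $G$-equivariant family of stable curves
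\[
\cC\to Y,\qquad\mbox{with classifying morphism}\quad \mu:Y\to\Mb .
\]
By Lemma \ref{abelian}, the general fiber has automorphism group $\{\pm1\}$, and $Z$ maps birationally onto its image in the coarse moduli space.

The two projections give $\mu^*\EE=L\oplus L$. For a local generator $\omega$ of $L$ we write $\omega_i=\mathrm{pr}_i^*\omega$.

\begin{Lemma}\label{fibers}
\begin{enumerate}
\item The fiber at the cusp given by $v$ has exactly two nonseparating nodes. Their vanishing cycles are $\pm v_1$ and $\pm v_2$, and $\mu$ is transversal to both branches of $\delta_0$.
\item On $Y$ we have $\deg\lambda=28$, $\deg\delta_0=48$ and $\deg\delta_1=116$.
\item If a reflection $\sigma$ fixes $y\in Y$, then $\cC_y$ is smooth, and $\sigma$ exchanges the two summands of $\EE_y$. If a rotation of order $4$ fixes $y$, it acts on $\EE_y$ as a scalar $\pm\sqrt{-1}$.
\end{enumerate}
\end{Lemma}

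\begin{proof}
The stabilizer of the cusp in $\Gamma(7)$ is generated by $x\mapsto x+7\langle v,x\rangle v$. On $\Lambda$ this is $w\mapsto w+(v_1,w)v_1+(v_2,w)v_2$. Let the nonseparating nodes have thicknesses $\ell_j$ and vanishing cycles $w_j$. The Picard--Lefschetz formula gives
\[
\textstyle\sum_j\ell_j\,w_j\otimes w_j=v_1\otimes v_1+v_2\otimes v_2 .
\]
By \eqref{iso}, the $w_j$ are nonzero vectors of $\ZZ v_1\oplus\ZZ v_2$. Comparing ranks and traces proves (1). Part (2) follows from (1) and $10\lambda=\delta_0+2\delta_1$. Part (3) follows from Lemma \ref{abelian} and the definition of $\tilde G$.
\end{proof}

\subsection{The normal bundle}

\begin{Lemma}\label{normal}
The morphism $\mu$ is unramified. Its normal bundle is a direct sum $N=N_1\oplus N_2$ of $G$-stable line bundles, of degrees $-4$ and $-28$. The bundle $N_2^\vee$ is locally generated by the quadratic differential $\omega_1\omega_2$.
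\end{Lemma}

\begin{proof}
The bundle $\Omega_{\Mb}(\log\delta)$ is the direct image of the square of the relative dualizing sheaf. The residue of a product of two differentials along a branch of $\delta$ is the product of their residues at the corresponding node. Differentials have no residue at a separating node, so multiplication defines a map
\[
\Sym^2\EE\to\Omega_{\Mb}(\log\delta_0).
\]
It is an isomorphism at smooth curves. The determinants of the two bundles are $3\lambda$ and $13\lambda-\delta_0-2\delta_1=3\lambda$. Hence it is an isomorphism everywhere.

By Lemma \ref{fibers}(1), $\mu^*\Omega_{\Mb}$ is the subsheaf of $\Sym^2(L\oplus L)$ on which both residues vanish at every cusp. The form $\omega_i$ has nonzero period on $v_j$ exactly when $i=j$. Writing $\Xi$ for the divisor of cusps, we get
\[
\mu^*\Omega_{\Mb}=L^2(-\Xi)\oplus L^2(-\Xi)\oplus L^2,
\]
where the summands correspond to $\omega_1^2$, $\omega_2^2$ and $\omega_1\omega_2$.

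The codifferential of $\mu$ is the Kodaira--Spencer map of the Jacobians, and hence that of $E_\tau\times E_\tau$. It vanishes on the third summand. On each of the first two it is the Kodaira--Spencer isomorphism $L^2(-\Xi)\cong\Omega_Y$. So it is surjective, and its kernel is $\Omega_Y\oplus L^2$, with summands corresponding to $\omega_1^2-\omega_2^2$ and $\omega_1\omega_2$.
\end{proof}

\section{Twisted base change}

\subsection{Set-up}\label{twisted}
Let $B=\PP^1$. A \emph{twisted cover} consists of a branched $G$-cover $q:D\to B$, with $D$ smooth but possibly disconnected, and a finite $G$-equivariant map $h:D\to Y$. It induces a map $\varphi:B\to Z$. We put $d=\deg\varphi$, so that $\deg h=2d$. Let
\[
f:X\to B
\]
be the relatively minimal smooth model of $(h^*\cC)/G$.

Conversely, suppose that a relatively minimal genus $2$ fibration over $B$ has a nonconstant moduli map with image in that of $\mu$. Then it comes from a unique twisted cover. Indeed, for general $t\in B$, the group $G$ acts simply transitively on the pairs consisting of a point $y\in Y$ and an isomorphism $f^{-1}(t)\cong\cC_y$. The curve $D$ is the smooth completion of the curve of such pairs.

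Let $\Sigma\subset B$ be the branch locus of $q$. At a point over $t\in\Sigma$, write $q$ as $u\mapsto u^e$. Choose a frame $\alpha_1,\alpha_2$ of $h^*\mu^*\EE$ such that $\alpha_j$ transforms under the stabilizer like $u^{k_j}$, with $0\le k_j<e$. Put $c_t=(k_1+k_2)/e$. By Lemma \ref{fibers}(3),
\[
c_t=\left\{\begin{array}{ll}
1/2 & \mbox{if the stabilizer is generated by a reflection},\\
1/2\mbox{ or }3/2 & \mbox{if it is generated by a rotation of order }4,\\
1 & \mbox{if it is }\{\pm1\}.
\end{array}\right.
\]
In the second case, multiplying the local monodromy by $-1$ interchanges the two values.

Holomorphic $2$-forms on $X$ are the $G$-invariant $2$-forms on $h^*\cC$. So $f_*\omega_{X/B}$ is generated near $t$ by the forms $u^{-k_j}\alpha_j$. Therefore
\begin{equation}\label{chi}
h^*(L\oplus L)\subset q^*f_*\omega_{X/B},\qquad
\chi(\OO_X)+1=\deg f_*\omega_{X/B}=\frac{7d}{2}+\sum_{t\in\Sigma}c_t .
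\end{equation}

Every point over $\{p_0,\dots,p_4\}$ at which $\varphi$ is unramified belongs to $\Sigma$. We call the twisted cover \emph{simple} if, at every $t\in\Sigma$, the map $\varphi$ is unramified and $c_t=1/2$. In this case let $a$ be the number of points of $\Sigma$ over $p_0$, the \emph{rotation points}. Let $b$ be the number of the others, the \emph{reflection points}. The Hurwitz formula gives
\begin{equation}\label{ab}
a+b\ge 5d-2(2d-2)=d+4 .
\end{equation}

For $1\le i\le4$, fix a point $y_i$ over $p_i$ and a reflection $\sigma_i$ fixing it. We give a reflection point $t$ over $p_i$ the \emph{sign} $+$ or $-$ according as $\sigma_i$ or $-\sigma_i$ fixes the points of $D$ over $(t,y_i)$. Two twisted covers with the same $\varphi$ differ by a quadratic twist, which multiplies an even number of local monodromies by $-1$. Hence a simple twisted cover is determined by $\varphi$ and the signs.

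\begin{Lemma}\label{general}
For a simple twisted cover with $d\ge2$, the surface $X$ is minimal of general type, and $f$ is its only genus $2$ fibration over $\PP^1$. Moreover, $f$ extends to every small deformation of $X$.
\end{Lemma}

\begin{proof}
By \eqref{chi} and \eqref{ab}, $f_*\omega_{X/B}=\OO(n_1)\oplus\OO(n_2)$ with $n_i\ge 7d/4>2$ and $n_1+n_2\ge10$. Thus $f_*\omega_X$ is ample, and the fixed components of $|K_X|$ lie in fibers. Since $f$ is relatively minimal, $X$ is minimal. If $F$ is a fiber, then $K_X-3F$ is effective, so $K_X^2\ge6$.

A fiber $F'$ of a second genus $2$ fibration would satisfy $F\cdot F'\ge2$. The Hodge index theorem for $K_X$ and $F+F'$ would then give $K_X^2\le4$.

Finally, $H^1(X,f^*T_B)=H^0(B,(f_*\omega_X)^\vee)=0$. Kodaira's theorem \cite{Kod} says that a compact submanifold whose normal bundle has $H^1=0$ extends to every small deformation of the ambient manifold. Apply it to the graph of $f$.
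\end{proof}

\subsection{Local equations}
We use the following description of the relative canonical algebra $\bigoplus_k f_*\omega_{X/B}^{k}$, which rests on work of Mendes Lopes; see \cite[\S4]{CP}.

\begin{Proposition}\label{ring}
The relative canonical algebra of a relatively minimal genus $2$ fibration is, locally on the base, a complete intersection with generators $x_0,x_1,y,z$ of degrees $1,1,2,3$ and relations
\[
Q_2(x_0,x_1)=\rho\, y,\qquad z^2=Q_6(x_0,x_1,y).
\]
Here $\rho$ and the coefficients of $Q_2,Q_6$ are functions on the base.
\end{Proposition}

The graded pieces are locally free and commute with base change. Hence any such presentation lifts to any deformation of the fibration.

\medskip

We compute the presentation at a reflection point, which we take to be $t=0$. Here $t=u^2$, the map $h$ is a local isomorphism, and $\sigma(u)=-u$. Put
\[
\omega_\pm=\omega_1\pm\sigma^*\omega_1,\qquad \xi=\omega_+/\omega_-,\qquad w=d\xi/\omega_- .
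\]
Then $\sigma$ sends $(u,\xi,w)$ to $(-u,-\xi,w)$. So $h^*\cC$ has an equation
\[
w^2=P(\xi^2)+u\xi\, Q(\xi^2),\qquad \deg P=3,\quad\deg Q\le2,
\]
with coefficients holomorphic in $t$. Let $P_0$ be the value of $P$ at $t=0$. The central fiber is smooth, so $P_0(0)\ne0$.

The involution $\sigma$ has two isolated fixed points, given by $u=\xi=0$. Thus the fiber of $X$ is a double elliptic curve with two $(-2)$-curves attached.

The relative canonical algebra is the $\sigma$-invariant part of the algebra generated over $\CC\{u\}$ by $\omega_+/u$, $\omega_-/u$ and $z=w(\omega_-/u)^3$. With $x_0=\omega_+$, $x_1=\omega_-/u$ and $y=(\omega_+/u)^2$, its relations are
\begin{equation}\label{local}
x_0^2=ty,\qquad z^2=P(y,x_1^2)+x_0x_1Q(y,x_1^2),
\end{equation}
where $P$ and $Q$ have been homogenized.

\begin{Lemma}\label{pairing}
Let $\mathbf v$ be the Kodaira--Spencer class at $c=0$ of the family $w^2=P_0(\xi^2-c)$. Then $\mathbf v$ pairs nontrivially with $\omega_1\omega_2$.
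\end{Lemma}

\begin{proof}
Put $R(\xi)=P_0(\xi^2)$, with roots $\xi_1,\dots,\xi_6$. The root $\xi_i$ moves with velocity $1/(2\xi_i)$. By Lemma \ref{fibers}(3), $\omega_1\omega_2$ is a nonzero multiple of $\omega_+^2-\omega_-^2=(\xi^2-1)\,d\xi^2/R$. By the residue theorem, the pairing is a nonzero multiple of
\[
\sum_{i=1}^6\frac{\xi_i^2-1}{2\xi_iR'(\xi_i)}=\frac1{2R(0)}. \qedhere
\]
\end{proof}

\subsection{Deformations}

\begin{Theorem}\label{deform}
There is a constant $C>0$ with the following property. Let $X$ come from a simple twisted cover with
\[
d\ge2,\qquad 2Ca<d,\qquad b\le3d,
\]
and let $X_s$ be a deformation of $X=X_0$ over a disc $\Delta$. Then, for small $s$, the surface $X_s$ comes from a simple twisted cover. The maps $\varphi_s$ form a holomorphic map $B\times\Delta\to Z$, which lifts locally to $Y$ near each $(t,0)$ with $t\notin\Sigma$. The signs do not depend on $s$.
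\end{Theorem}

\begin{proof}
We shrink $\Delta$ as needed. By Lemma \ref{general} we have fibrations $f_s:X_s\to B$, and hence a family of curves over $B\times\Delta$.

Fix, once and for all, local equations $g_1,g_2$ for the image of $\mu$ at its generic point in the coarse moduli space. We write $g_j=I_j/I_0$, where $I_0,I_1,I_2$ are invariants of binary sextics of the same degree, and $I_0$ does not vanish identically on that image. The differentials $dg_1,dg_2$ form a rational frame of $N^\vee$.

The $g_j$ pull back to meromorphic functions on $B\times\Delta$ which vanish along $s=0$. We claim that they vanish identically. If not, write
\[
g_j=s^k\,\psi_j(t)+O(s^{k+1}),\qquad (\psi_1,\psi_2)\ne(0,0).
\]
Define a nonzero meromorphic section $\nu=(\nu_1,\nu_2)$ of $h^*N_1\oplus h^*N_2$ by $\langle dg_j,\nu\rangle=q^*\psi_j$. This leading normal term may be computed with any other local equations of the image of $\mu$. It is also unaffected by a change of the coordinate $t$ which depends on $s$ and is the identity for $s=0$. We bound its poles in i)--iii).

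\medskip

i) \emph{Points outside $\Sigma$.} Near such a point the relative canonical models form a family of stable curves. It is induced by a holomorphic map to the Kuranishi space of the central curve. By Lemma \ref{normal}, the germ of $Y$ is a smooth curve in that space. Its equations pull back to holomorphic functions of $(t,s)$. So $\nu$ has no pole.

\medskip

ii) \emph{Reflection points.} Lift the presentation \eqref{local} to the deformation. After completing the square in $x_0$, the first relation is $x_0^2-\eta x_1^2=\rho y$, where $\eta(t,0)=0$ and $\rho(t,0)=t$. Take $\rho$ as the new coordinate $t$. By adding a multiple of $x_1^2$ to $y$, we arrange that $\eta$ depends only on $s$. Now complete the square in $z$, and use the first relation to remove $x_0^2$ from the second. The relations become
\[
x_0^2-\eta(s)x_1^2=ty,\qquad z^2=P(y,x_1^2)+x_0x_1Q(y,x_1^2),
\]
with coefficients holomorphic in $(t,s)$. For $t=u^2\ne0$, the fiber is therefore
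\[
w^2=P(\xi^2-c)+u\xi\,Q(\xi^2-c),\qquad c=\eta(s)/u^2 .
\]

Regard $c$ for a moment as an independent small parameter. The last equation then defines a family of smooth curves, and so a holomorphic map $\Psi(u,s,c)$ to the Kuranishi space. Choose equations $n_1,n_2$ for the germ of $Y$ in this space such that $dn_j$ generates $N_j^\vee$. Write
\[
n_j\circ\Psi=U_j(u,s)+c\,W_j(u,s,c),
\]
with $U_j,W_j$ holomorphic. Lemma \ref{pairing} says that $W_2(0,0,0)\ne0$.

Now substitute $c=\eta(s)/u^2$, and let $l\le\infty$ be the order of $\eta$ at $s=0$. If $l$ is finite, the coefficient of $s^l$ in $n_2\circ\Psi$ has a pole of order exactly $2$ at $u=0$. In particular it is nonzero, so $k\le l$. There are two cases.
\begin{itemize}
\item If $k<l$, then $\nu$ has no pole.
\item If $k=l$, then $\nu_2$ has a pole of order exactly $2$.
\end{itemize}

\medskip

iii) \emph{Rotation points.} Since $\varphi$ is unramified and $c_t=1/2$, the germ of the twisted cover at such a point is the same for all simple twisted covers. Fix one presentation of this germ as in Proposition \ref{ring}, and lift it to the deformation. The smooth fibers are the double covers defined by the sextic
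\[
R(t,s)=\rho^3\,Q_6(x_0,x_1,Q_2/\rho),
\]
whose coefficients are holomorphic in $(t,s)$. Since $g_jI_0(R)=I_j(R)$, the functions $\psi_j(t)\,I_0(R(t,0))$ are holomorphic. The nonzero function $I_0(R(t,0))$ and the frame $dg_1,dg_2$ are fixed. Hence the pole order of $\nu$ at each of the four points over $t$ is at most $4C$, for a universal constant $C>0$.

\medskip

iv) \emph{The degree count.} There are eight points of $D$ over each reflection point. By i)--iii), $\nu_2$ is a holomorphic section of a line bundle of degree at most
\[
-56d+16b+16Ca<0 .
\]
This bundle has the same degree on all components of $D$, since $G$ permutes them transitively. So $\nu_2=0$. The second case of ii) therefore never occurs, and $\nu_1$ has poles only over rotation points. It is thus a holomorphic section of a line bundle of degree at most $-8d+16Ca<0$. So $\nu_1=0$ as well. This contradiction proves the claim.

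\medskip

v) \emph{Conclusion.} By the claim and subsection \ref{twisted}, each $X_s$ comes from a twisted cover, and the $\varphi_s$ form a meromorphic map $B\times\Delta\dashrightarrow Z$. By i), near $(t,0)$ with $t\notin\Sigma$ this map is holomorphic and lifts locally to $Y$.

Suppose that $r$ points of $\Sigma\times\{0\}$ are points of indeterminacy. Then $\deg\varphi_s\ge d+r$ for small $s\ne0$. Near each of the other points of $\Sigma$, the map $\varphi_s$ has an unramified point over some $p_i$, which contributes at least $1/2$ to \eqref{chi}. Therefore
\[
\chi(\OO_{X_s})+1\ \ge\ \frac{7(d+r)}2+\frac{a+b-r}2\ =\ \chi(\OO_X)+1+3r .
\]
Since $\chi$ is constant, $r=0$ and equality holds. So there are no further branch points, all contributions equal $1/2$, and the twisted cover is simple. The signs are determined by the monodromies along small circles around the points of $\Sigma$, and these do not change with $s$.
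\end{proof}

\subsection{A consequence}
Call a simple twisted cover \emph{tight} if $\varphi$ is branched only over $p_0,\dots,p_4$ and all its ramification indices are at most $2$. Then equality holds in \eqref{ab}.

\begin{Corollary}\label{rigid}
For a tight twisted cover with $d\ge2$ and $2Ca<d$, the surface $X$ is rigid.
\end{Corollary}

\begin{proof}
It suffices to consider deformations over a disc. We have $b\le d+4\le3d$, so Theorem \ref{deform} applies. Near a ramification point of $\varphi$, the map $\varphi_s$ lifts to $Y$. So the ramification point persists and stays over the same $p_i$. These points account for all the ramification of $\varphi_s$. Thus $\varphi_s$ has the same branch points and monodromy as $\varphi$, and the two maps differ by an automorphism of $B$. The signs agree, so $X_s\cong X$.
\end{proof}

\section{The number of components}

\subsection{Tight covers}

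\begin{Lemma}\label{count}
Let $d\ge2$, $0\le a\le d$ and $a\equiv d \bmod 2$. The tight twisted covers with these values of $d$ and $a$ give at least $2^{d+3-a}/d$ pairwise nonisomorphic surfaces.
\end{Lemma}

\begin{proof}
In the symmetric group on $d$ letters, put
\[
s_1=(12)(34)\cdots,\qquad s_2=s_3=(23)(45)\cdots .
\]
Let $s_0$ be the product of $(d-a)/2$ of the transpositions in $s_1$, and let $s_4$ be the product of the remaining ones. Then $s_0s_1s_2s_3s_4=1$. The $s_i$ generate a transitive group and contain $2d-2$ transpositions in all. So they define a cover $\varphi:\PP^1\to Z$ of the required type, with $b=d+4-a$.

The pull-back of $Y\to Z$ by $\varphi$ is a $G/{\pm1}$-cover of $B$ with $a+b$ branch points. To obtain a simple twisted cover, we must lift its local monodromies to $G$ so that their product is $1$. At each rotation point take the lift with $c_t=1/2$. The lifts at $b-1$ of the reflection points are arbitrary, and the last one is then determined. This gives $2^{b-1}$ twisted covers with different signs.

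By Lemma \ref{general}, an isomorphism between two of the resulting surfaces induces an automorphism $\alpha$ of $B$. By subsection \ref{twisted}, $\varphi\circ\alpha=\varphi$, and $\alpha$ carries one set of signs to the other. There are at most $d$ such $\alpha$.
\end{proof}

\begin{Lemma}\label{invariants}
There is an odd integer $\kappa$ such that every tight twisted cover satisfies
\[
\chi(\OO_X)=4d+1,\qquad K_X^2=\frac{47d-\kappa a}{2}.
\]
\end{Lemma}

\begin{proof}
The first formula is \eqref{chi} with $a+b=d+4$. For the second, use the formula $e(X)=-4+\sum_t\big(e(f^{-1}(t))+2\big)$ for the Euler number.

A point outside $\Sigma$ contributes the local degree of $\delta$. A reflection point contributes $4$, and a rotation point contributes a fixed integer $e_0$. Let $e_1$ be the multiplicity of $\mu^*\delta$ at a point over $p_0$. By Lemma \ref{fibers}, the points outside $\Sigma$ together contribute $164\cdot2d/16-ae_1/2$. Hence
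\[
e(X)=-4+\frac{41d-ae_1}{2}+4(d+4-a)+ae_0=\frac{49d+\kappa a}{2}+12,
\]
where $\kappa=2e_0-e_1-8$. Noether's formula now gives $K_X^2$. The case $d=3$, $a=1$ occurs by Lemma \ref{count}, so $\kappa$ is odd.
\end{proof}

\begin{Lemma}\label{pi1}
For a tight twisted cover, $X$ is simply connected.
\end{Lemma}

\begin{proof}
A genus $2$ fibration has no multiple fibers. Since the base is $\PP^1$, the map $\pi_1(F)\to\pi_1(X)$ is therefore onto for a smooth fiber $F$; see \cite{X2}. There is a reflection point, and the fiber over it has fundamental group $\ZZ^2$. Taking $F$ near this fiber, we see that $\pi_1(X)$ is abelian. So it is a quotient of $H_1(F,\ZZ)=\Lambda$.

Paths from a general point of $Y$ to the cusps lift to $D$. By Lemma \ref{fibers}(1), the vectors $(7v,0)$ and $(0,7v)$ are thus vanishing cycles of $f$ for every primitive $v$. Hence $\pi_1(X)$ is a quotient of the coinvariants of $\Lambda/(7V\oplus7V)=\FF_{49}$ under the monodromy group $G_0\subset G$ of $q$.

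If $G_0$ contains a nontrivial rotation, these coinvariants vanish. Otherwise $|G_0|\le2$, and a component of $D$ has gonality at most $2$. The same then holds for its image $Y$. This is impossible for a smooth plane quartic.
\end{proof}

\subsection{A proof of the Main Theorem and an example}

\noindent\emph{Proof of} (1) \emph{and} (2). For (1), apply Corollary \ref{rigid} and Lemmas \ref{count}--\ref{pi1} with $d=2m$ and $a=0$.

For (2), apply them to all $(d,a)$ with $a\equiv d\bmod2$ and $0\le a<\min(d/10,\,d/2C)$. Since $\kappa\ne0$, different pairs $(d,a)$ give different invariants. The number of these pairs with $4d+1\le x$ grows like a positive multiple of $x^2$. Finally, $2^{d+3-a}/d\ge2^{(4d+1)/5}$ for large $d$.

\medskip

\noindent\emph{Proof of} (3). Let $f:X\to\PP^1$ be a genus $2$ fibration on a minimal surface of general type. The bundles $V_k=f_*\omega_{X/\PP^1}^k$ are nef, of degree $\binom k2(K^2+8)+\chi+1$ \cite[\S2]{CP}. For fixed $k$ this degree is $O(\chi)$.

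By Proposition \ref{ring}, the relative canonical model embeds in $\PP(V_6)$. Its fibers are subschemes of $\PP^{10}$ with Hilbert polynomial $12n-1$. Fix $r$ such that the Hilbert scheme $H$ of such subschemes is a closed subscheme of the Grassmannian of quotients of $\Sym^r\CC^{11}$. The model is then determined by a surjection $\Sym^rV_6\to V_{6r}$ which lies in $H$ at every point of $\PP^1$.

There are polynomially many splitting types for $V_6$ and $V_{6r}$. Fix them. A homomorphism $\Sym^rV_6\to V_{6r}$ is then a matrix of fixed size, whose entries are polynomials in $t$ of degree $O(\chi)$. So it has $O(\chi)$ coefficients. For a surjection, the condition of lying in $H$ for all $t$ is given by equations in these coefficients, of degree at most a fixed number $e$. By B\'ezout's theorem, their zero set has at most $e^{O(\chi)}$ irreducible components.

Consider the locus in this zero set where the map is surjective, the resulting surface has only rational double points, and the fibers are connected with ample dualizing sheaf. This locus is open, so it has at most $e^{O(\chi)}$ irreducible components. It contains every fibration with the given splitting types. By simultaneous resolution, the surfaces in one irreducible component are deformation equivalent through genus $2$ fibrations. This proves (3).

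\medskip

Part (4) is proved by the following example. \hfill$\Box$

\begin{Example}
Take a tight twisted cover with $d=2m$ and $a=0$. Choose the coordinate on $B$ so that $\Sigma=\{\infty,t_1,\dots,t_{2m+3}\}$. For general $c$, pull it back by $z\mapsto z^2+c$ and normalize. The result is simple, with map $\varphi_c(z)=\varphi(z^2+c)$ of degree $4m$. Its $4m+6$ reflection points are $\pm\sqrt{t_i-c}$, and the two points of each pair have the same sign.

Put $n=2m+2$. Choose square roots $z_i$ of $t_i-c$ for $1\le i\le n$, and change the signs at $z_1,\dots,z_n$ by a quadratic twist. We obtain a family of surfaces over an open subset of the irreducible curve
\[
T:\quad z_1^2-t_1=\dots=z_n^2-t_n .
\]

Theorem \ref{deform} applies to these surfaces. As in Corollary \ref{rigid}, all ramification points of $\varphi_c$ other than $z=0$ stay over the $p_i$ in any deformation. So a small deformation is determined by the one remaining branch value, and it belongs to the family. The image of $T$ is therefore dense in an irreducible component of the moduli space.

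An isomorphism between two members induces an automorphism $\alpha$ of $\PP^1$ with $\varphi_{c'}\circ\alpha=\varphi_c$. It fixes $0$, the only ramification point not over the $p_i$. It commutes with the local covering involution $z\mapsto-z$ at that point. Thus $\alpha(z)=\beta z$, and $t\mapsto\beta^2(t-c)+c'$ is an automorphism of the cover $\varphi$. This automorphism fixes the unramified point $\infty$, so it is the identity. Hence $c=c'$ and $\beta=\pm1$.

Comparing signs, we see that two general points of $T$ give isomorphic surfaces exactly when they differ by $(z_i)\mapsto(-z_i)$. So the component is birational to $T/{\pm1}$. This is a $(\ZZ/2)^{n-1}$-cover of the $c$-line branched at $n$ points. Its genus is $1+4^m(m-1)$.
\end{Example}

\begin{Remark}
The surfaces in (1) have $h^{1,1}=10\chi-K^2=33m+10$. Their semistable fibers contain $116\cdot4m/16=29m$ separating nodes in all, and each of the $2m+4$ twisted fibers has three components. So the Picard number is at least $2+29m+2(2m+4)=33m+10$, and hence is maximal. An elliptic tail of a semistable fiber has self-intersection $-1$, so the intersection form is odd. By Freedman's theorem, the surfaces in (1) with a given $m$ are all homeomorphic.
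\end{Remark}

\begin{thebibliography}{99}

\bibitem{BC} I. Bauer and F. Catanese, \emph{On rigid compact complex surfaces and manifolds}, Adv. Math. 333 (2018).

\bibitem{BP} I. Bauer and R. Pignatelli, \emph{Rigid but not infinitesimally rigid compact complex manifolds}, Duke Math. J. 170 (2021).

\bibitem{Cat} F. Catanese, \emph{Connected components of moduli spaces}, J. Differential Geom. 24 (1986).

\bibitem{CP} F. Catanese and R. Pignatelli, \emph{Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem{Fre} S. Frengley, \emph{On the geometry of the Humbert surface of square discriminant}, arXiv:2408.09830.

\bibitem{FK} G. Frey and E. Kani, \emph{Curves of genus 2 covering elliptic curves and an arithmetical application}, in Arithmetic Algebraic Geometry, Progr. Math. 89, Birkh\"auser, 1991.

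\bibitem{HM} J. Harris and I. Morrison, \emph{Moduli of Curves}, Springer, 1998.

\bibitem{Hor} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976).

\bibitem{Kan} E. Kani, \emph{The number of curves of genus two with elliptic differentials}, J. Reine Angew. Math. 485 (1997).

\bibitem{KLO} B. Kim, Y. Lee and K. Oh, \emph{Rational curves on blowing-ups of projective spaces}, Michigan Math. J. 55 (2007).

\bibitem{Kod} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963).

\bibitem{Man} M. Manetti, \emph{Iterated double covers and connected components of moduli spaces}, Topology 36 (1997).

\bibitem{Ons} H. \"Onsiper, \emph{On deformations and moduli of genus 2 fibrations}, arXiv:math/9811121.

\bibitem{Pig} R. Pignatelli, \emph{Some (big) irreducible components of the moduli space of minimal surfaces of general type with $p_g=q=1$ and $K^2=4$}, Rend. Lincei Mat. Appl. 20 (2009).

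\bibitem{VZ} E. Viehweg and K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004).

\bibitem{X1} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\bibitem{X2} G. Xiao, \emph{$\pi_1$ of elliptic and hyperelliptic surfaces}, Internat. J. Math. 2 (1991).

\end{thebibliography}

\end{document}
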